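\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\Q{{\mathbf{Q}}}
\def\CP{{\mathbf{P}}}
\def\F{{\mathcal{F}}}
\def\LL{{\mathcal{L}}}
\def\PP{{\mathcal{P}}}
\def\OO{{\mathcal{O}}}
\def\g{{\mathfrak{g}}}
\def\lt{{\mathfrak{t}}}
\def\codim{{\mathrm{codim}\,}}
\def\Aut{{\mathrm{Aut}\,}}
\def\ad{{\mathrm{ad}\,}}
\def\Pic{{\mathrm{Pic}}}

\title{Elliptic curves and real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent
{\bf 1. Introduction}
\vspace{.1in}

We construct problems of quantum Schubert calculus whose solutions can
never all be real. Of their $n^2$ complex solutions exactly $n$ are real,
for every generic choice of real data. The reason is a hidden symmetry,
which becomes visible when the problem is lifted to an elliptic curve.

Let $G$ be a simple, simply connected complex algebraic group, and let
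$T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic
subgroup. Take three Schubert varieties $\Omega_1,\Omega_2,\Omega_3$ in
the flag manifold $X=G/P$ and a class $d\in H_2(X)$ such that
\begin{equation}
\label{dim}
\codim\Omega_1+\codim\Omega_2+\codim\Omega_3=\dim X+c_1(X)\cdot d.
\end{equation}
When $P$ is maximal, $d$ is an integer, the degree.
Put $(z_1,z_2,z_3)=(-1,0,1)$.
\vspace{.1in}

\noindent
{\bf Problem 1}. {\em Given $g=(g_1,g_2,g_3)\in G^3$, find all holomorphic
maps $f:\CP^1\to X$ of class $d$ such that $f(z_j)\in g_j\Omega_j$ for
$j=1,2,3$.}
\vspace{.1in}

In other words, we look for rational curves meeting three Schubert
varieties. For generic $g$, that is for $g$ in a non-empty Zariski open set,
there are finitely many solutions and all of them are transversal \cite{kl}.
Their number is a three-point Gromov--Witten invariant, a structure
constant of the quantum cohomology ring of $X$. For $d=0$ this is the
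classical Schubert calculus.

We give $G$ and $X$ their standard (split) real structures. The data are
{\em real} if all $g_j$ belong to $G(\R)$, and a solution is {\em real} if
it commutes with complex conjugation. A problem is {\em fully real} if all
its solutions are real for some generic real data. Fulton
\cite[p.~55]{fu} asked how many solutions of an enumerative problem can be
real.

The published answers for Problem 1 that we know are all of one kind.
For subspaces of codimension $2$, Eremenko and Gabrielov \cite{eg}, and then
Eremenko, Gabrielov, Shapiro and Vainshtein \cite{egsv}, gave explicit real
data with only real solutions. Vakil \cite{va} proved that every classical
Schubert problem on a Grassmannian is fully real. Explicit data for all
Grassmannians were found by Mukhin, Tarasov and Varchenko \cite{mtv}, and
Karp and Purbhoo \cite{kp} extended the theorem of \cite{egsv} to divisor
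conditions on all Grassmannians. For curves of positive degree, Sottile
\cite{so1} proved full reality for divisor conditions on Grassmannians, and
Brugall\'e and Puignau \cite{bp} proved it for conics in projective spaces.

A smooth real cubic has only three real flexes out of nine. However,
flexes are not defined by conditions which can be moved independently into
general position. Sottile \cite[sect.~3]{so2} observed that no problem with
such conditions was known to fail to be fully real. We show that the
behavior of the nine flexes does occur in Problem 1.

For a maximal $P$, let $\varpi$ be the corresponding fundamental weight, so
that $X$ is the orbit of the highest weight line in $\CP(V_\varpi)$.
The fixed points $x_\lambda$ of $T$ in $X$ are indexed by the weights
$\lambda\in W\varpi$, where $W$ is the Weyl group. The Schubert cell
$C_\lambda=Bx_\lambda$ and its closure $\Omega_\lambda$ have codimension
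$$|\lambda|=\#\{\mbox{positive roots }\beta:(\lambda,\beta)>0\}.$$
We use Bourbaki's coordinates and numbering of simple roots.
The main result is
\vspace{.1in}

\noindent
{\bf Theorem 1} {\em Let $X=F_4/P_2$, so that $\dim X=20$ and
$\varpi=(2,1,1,0)$. Let $d=4$, and let $\Omega_1,\Omega_2,\Omega_3$ be the
Schubert varieties of codimensions $12,12,16$ given by the weights
$$(0,1,2,-1),\quad(0,1,2,-1),\quad(1,1,2,0).$$
Then for generic data Problem $1$ has nine solutions. For generic real data,
exactly three of them are real.}
\vspace{.1in}

The same happens in the three larger exceptional groups.
\vspace{.1in}

\noindent
{\bf Theorem 2} {\em On each of the manifolds $E_6/P_4$ and $E_7/P_{4,7}$
there is a case of Problem $1$ with $9$ solutions, exactly $3$ of which are
real for generic real data. On $E_8/P_4$ there is a case with $81$
solutions, exactly $9$ of which are real for generic real data.}
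\vspace{.1in}

We add several comments.
\vspace{.1in}

\noindent
1. Special data do not help. A real transversal solution survives, and
stays real, under a small real perturbation of the data. So for
{\em arbitrary} real data there are at most $3$ real transversal solutions
(at most $9$ for $E_8$).
\vspace{.1in}

\noindent
2. The obstruction is arithmetic. For $F_4$, $E_6$ and $E_8$ we prove that
a subfield of $\C$ over which generic data and all solutions are defined
must contain $\sqrt{-3}$.
\vspace{.1in}

\noindent
3. The construction needs a coefficient $3$ in the highest root, and it
produces curves of positive degree. It does not decide whether all
classical Schubert problems on the flag manifolds of $SL_m$ are fully real.
We were unable to settle that question.
\vspace{.2in}

\noindent
{\bf 2. Bundles on an elliptic curve}
\vspace{.1in}

We replace the data of Problem 1 by a $G$-bundle on an elliptic curve with
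an automorphism of order $3$. The passage from flags to equivariant
bundles is a known device \cite{tw,bs}. The solutions will be counted with
the help of a theorem of Friedman and Morgan \cite{fm}. The finite groups
which arise, and their commutator pairings, are familiar from the theory of
graded Lie algebras and elliptic elements of Weyl groups \cite{vi,re}.
Torsion points of an elliptic curve were used earlier by Koll\'ar \cite{ko}
to count real rational curves through special configurations of points in
$\CP^3$.

Until the last proof of the paper, $G$ is of type $F_4$, $E_6$ or $E_8$.
Let $r$ be its rank and $Z$ its center, which has order $1$, $3$ or $1$
respectively. Long roots have square length $2$, and $\alpha_0$ is the
lowest root. We use the fundamental weights $\varpi$ and $\eta$ in the
following table. The first one defines $X$, and $c_1(X)\cdot d=\iota d$.
$$
\begin{array}{c|cccccc}
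G&\varpi&\eta&\dim X&\iota&H&n\\ \hline
F_4&\varpi_2&\varpi_2&20&5&A_2\times A_2&3\\
E_6&\varpi_4&\varpi_4&29&7&A_2\times A_2\times A_2&3\\
E_8&\varpi_4&\varpi_2&106&9&A_8&9
\end{array}
$$
The vector $\eta$ lies in the coroot lattice, and we also regard it as a
homomorphism $\eta:\C^*\to T$. We have $(\alpha_0,\eta)=-3$. Put
$\omega=e^{2\pi i/3}$ and $s=\eta(\omega)$, and let $H$ be the centralizer
of $s$ in $G$. It is a connected semisimple group of the type shown in the
table. As its positive roots we take the positive roots of $G$ orthogonal
to $\eta$, together with the roots $\beta$ such that $(\beta,\eta)=-3$.
The simple roots of $H$ are then $\alpha_0$ and the simple roots of $G$
orthogonal to $\eta$. The group $H$ is split over $\Q$. We fix a
surjection $H\to PGL_n$, defined over $\Q$, given by one simple factor.

Let $c(\lambda)$ be the number of positive roots $\beta$ of $H$ with
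$(\lambda,\beta)>0$. We call $\lambda$ {\em antidominant} if $c(\lambda)=0$.
An orbit $Hx_\lambda$ is a flag manifold of $H$, so it contains exactly one
point $x_\mu$ with $\mu$ antidominant.

Let $E$ be the smooth projective cubic
$$y^3=(z-z_1)(z-z_2)(z-z_3),$$
and let $\pi:E\to\CP^1$ be given by $z$. The automorphism
$\sigma(z,y)=(z,\omega y)$ has three fixed points $p_j=(z_j,0)$. At each of
them $y$ is a local coordinate, and $z-z_j$ has a zero of order $3$. Put
$$h_j=\eta(y)g_j^{-1}.$$
We define a principal $G$-bundle $\F_g$ on $E$ by gluing the trivial bundle
on $E\backslash\{p_1,p_2,p_3\}$ to trivial bundles on discs around the
$p_j$, by left multiplication by $h_j$. Let $\sigma$ act trivially on the
fiber coordinate in the first chart. This action extends to $\F_g$, and on
the discs it is
\begin{equation}
\label{lin}
(y,a)\mapsto(\omega y,sa).
\end{equation}

For any $G$-bundle $\F$, a section $\phi$ of the bundle $\F/P$ with fiber
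$X$ determines a line subbundle $\ell(\phi)$ of the associated vector
bundle $\F(V_\varpi)$. We denote the normal bundle of the section by
$N_\phi$. A section of $\F_g/P$ is just a map $\phi:E\to X$, and its value
at $p_j$ is $(h_j\phi)(p_j)$. The $\sigma$-invariant sections are the maps
$\phi=f\circ\pi$, where $f:\CP^1\to X$.
\vspace{.1in}

\noindent
{\bf Lemma 1} {\em Let $f$ have degree $d$, let
$f(z_j)\in g_jC_{\lambda_j}$, and put $\phi=f\circ\pi$. Then the value of
$\phi$ at $p_j$ lies in $Hx_{\lambda_j}$, and}
\begin{equation}
\label{ell}
\ell(\phi)\cong\pi^*\OO(-d)\otimes\OO\Big(\sum_j(\lambda_j,\eta)p_j\Big),
\end{equation}
\begin{equation}
\label{rr}
\dim H^0(N_\phi)^\sigma\geq\Big(\dim X+\iota d-\sum_j|\lambda_j|\Big)
+\sum_jc(\lambda_j).
\end{equation}

{\em Proof.} Fix $j$ and write $\lambda=\lambda_j$. Near $z_j$ we have
$f(z)=g_jb(z)x_\lambda$, where $b$ is a holomorphic map to $G$ and
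$b(z_j)\in B$. Factor $b$ into elements of negative root subgroups, of $T$,
and of positive root subgroups. The coordinates at negative roots are
$O(y^3)$. Conjugation by $\eta(y)$ multiplies the coordinate at a root
$\alpha$ by $y^{(\alpha,\eta)}$, and $(\alpha,\eta)\geq-3$. Therefore
\begin{equation}
\label{conj}
\tilde b=\eta(y)\,b\,\eta(y)^{-1}\ \mbox{ is holomorphic at $p_j$, and }\
\tilde b(p_j)\in H.
\end{equation}
If $v_\lambda$ spans the line $x_\lambda$, then
$h_jg_jb\,v_\lambda=y^{(\lambda,\eta)}\tilde b\,v_\lambda$.
This gives the first assertion and (\ref{ell}).

The tangent space to $X$ at $x_\lambda$ is the sum of the root spaces
$\g_{-\beta}$ with $(\lambda,\beta)>0$. Trivialize $f^*TX$ by $g_jb$, and
$N_\phi$ by $\tilde b$. Passing from the first trivialization to the second
multiplies the component in $\g_{-\beta}$ by $y^{-(\beta,\eta)}$. Hence
invariant sections of $N_\phi$ are meromorphic sections of $f^*TX$, regular
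away from the $z_j$, with the following behavior at $z_j$. The component in
$\g_{-\beta}$ may have a simple pole if $(\beta,\eta)=-3$, must vanish if
$(\beta,\eta)>0$, and is regular otherwise. The number of allowed poles
minus the number of required zeros is $c(\lambda)-|\lambda|$. The bundle
$f^*TX$ has rank $\dim X$ and degree $\iota d$, so (\ref{rr}) follows from
the Riemann--Roch theorem on $\CP^1$.\hfill$\Box$
\vspace{.1in}

Let $\Gamma$ be the group of automorphisms of $\F_g$ commuting with
$\sigma$. It consists of the rational maps $\gamma$ from $\CP^1$ to $G$,
regular away from the $z_j$, such that $h_j\gamma h_j^{-1}$ is regular at
$p_j$ for each $j$. It contains $Z$, and it acts on maps to $X$ by
$(\gamma f)(z)=\gamma(z)f(z)$. By (\ref{lin}), the value of
$h_1\gamma h_1^{-1}$ at $p_1$ lies in $H$. This gives a homomorphism
$$\rho:\Gamma/Z\to PGL_n.$$
The group $\Gamma$ is the hidden symmetry of our problem.
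\vspace{.1in}

\noindent
{\bf Theorem 3} {\em There are antidominant weights
$\lambda_1,\lambda_2,\lambda_3$ and a degree $d$, satisfying $(\ref{dim})$
with $\Omega_j=\Omega_{\lambda_j}$, such that for generic $g$ the following
holds. The group $\Gamma/Z$ is abelian, of exponent $3$ and order $n^2$. It
acts simply transitively on the solutions of Problem $1$. The projective
representation $\rho$ is faithful and irreducible.}
\vspace{.1in}

\noindent
{\bf Corollary} {\em For generic real $g$, exactly $n$ of the $n^2$
solutions in Theorem $3$ are real. If a generic $g$ and all solutions are
defined over a field $K\subset\C$, then $\omega\in K$.}
\vspace{.1in}

{\em Proof.} For $a,b\in\Gamma/Z$, let $\langle a,b\rangle$ be the
commutator of lifts of $\rho(a)$ and $\rho(b)$ to $GL_n$. This is a
bimultiplicative pairing whose values are cube roots of unity. It is
non-degenerate by Schur's lemma.

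Let $g$ be defined over $K$. The curve $E$, the points $p_j$ and the maps
$h_j$ are then defined over $K$. So an automorphism $\tau$ of $\C$ over $K$
acts compatibly on $\Gamma$ and on the solutions, and
\begin{equation}
\label{gal}
\langle\tau a,\tau b\rangle=\tau\langle a,b\rangle.
\end{equation}
If $\tau$ fixes every solution, it acts trivially on $\Gamma/Z$, and so it
fixes $\omega$. This proves the second statement.

Now let $K=\R$, and let $\tau$ be complex conjugation. The group
$\Gamma/Z$ is the direct product of the subgroups $\Gamma_\pm$ on which
$\tau a=a^{\pm1}$. By (\ref{gal}), the pairing takes real values on each of
them, so it is trivial there. Thus each has order at most $n$, and
therefore exactly $n$. The number of solutions is odd, so one solution
$f_0$ is real. The real solutions are then precisely the $af_0$ with
$a\in\Gamma_+$.\hfill$\Box$
\vspace{.1in}

It remains to prove Theorem 3, to find the weights for $F_4$, and to treat
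$E_7$.
\vspace{.2in}

\noindent
{\bf 3. Proof of Theorems 1, 2 and 3}
\vspace{.1in}

We begin with some facts about bundles on $E$. Isomorphism classes of
$T$-bundles of degree zero form an abelian variety, with tangent space
$H^1(\OO_E)\otimes\lt$. Call such a bundle $\xi$ {\em general} if the line
bundle $\alpha(\xi)$ is non-trivial for every root $\alpha$, and the class
of $\xi$ has trivial stabilizer in $W$. Call a $G$-bundle {\em toral} if it
has the form $\F=\xi\times_TG$ with $\xi$ general. Then
$H^q(\ad\F)=H^q(\OO_E)\otimes\lt$, and we obtain two properties.
\vspace{.1in}

\noindent
(i) $\Aut\F=T$. Indeed, $T$ is the identity component. So any automorphism
normalizes $T$ and carries $\xi\subset\F$ to one of its $W$-translates. As
$\xi$ is general, this translate is $\xi$ itself.
\vspace{.1in}

\noindent
(ii) All small deformations of $\F$ are toral. In particular, a semistable
bundle which is S-equivalent to $\F$ is isomorphic to $\F$. Indeed, such a
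bundle degenerates to the polystable bundle $\F$, so it is toral, hence
polystable.
\vspace{.1in}

Write $P=LU$, where $L\supset T$ is the Levi subgroup and $U$ the unipotent
radical. The group $L$ is the group of tuples of invertible matrices with
equal determinants, of sizes $(2,3)$, $(2,3,3)$ or $(2,3,5)$ in our three
cases. The character $\varpi$ is the common determinant. Let $\ell$ be a
line bundle of degree $-1$ on $E$. By \cite{at}, in every rank there is a
unique semistable vector bundle with determinant $\ell$, and it is stable.
Hence there is a unique semistable $L$-bundle $\LL$ with
$\varpi(\LL)\cong\ell$, and its automorphism group is the center of $L$.

Our $P$ corresponds to the special simple root in the sense of \cite{fm},
and $\LL$ is the minimally unstable bundle considered there. We need the
following form of the main theorem of \cite{fm}, stated in its introduction.
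{\em Consider the $P$-bundles $\PP$ with $\PP/U\cong\LL$, other than
$\LL\times_LP$. For each of them the bundle $\PP\times_PG$ is semistable.
This gives a bijection from their isomorphism classes to the S-equivalence
classes of semistable $G$-bundles on $E$.}

A section $\phi$ of $\F/P$ is the same as a reduction of $\F$ to a
$P$-bundle $\PP$, and $\ell(\phi)=\varpi(\PP/U)$. Let $R$ be the space of
sections for which $\deg\ell(\phi)=-1$ and $\PP/U$ is semistable. It is
open in the scheme of all sections.
\vspace{.1in}

\noindent
{\bf Lemma 2} {\em Let $\F$ be toral and $A=\Aut\F$. Then $A/Z$ acts simply
transitively on every fiber of the map $\ell:R\to\Pic^{-1}(E)$, and no
fiber is empty. For $\phi\in R$, the differentials of the action and of
$\ell$ form an exact sequence}
\begin{equation}
\label{ex}
\mathrm{Lie}\,A\to H^0(N_\phi)\to H^1(\OO_E)\to0.
\end{equation}

{\em Proof.} By the theorem of Friedman and Morgan and (ii), each fiber is
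non-empty, and any two of its elements are isomorphic as $P$-bundles. Such
an isomorphism extends to an automorphism of $\F$. So each fiber is one
orbit of $A$.

Let $\alpha$ be the simple root defining $P$, and grade $\g$ by the
coefficient of $\alpha$. The bundle $N_\phi$ has a filtration with quotients
$\LL(\g_{-k})$, $k\geq1$, which begins with the subbundle $\LL(\g_{-1})$.
These quotients are semistable, because the center of $L$ acts on $\g_{-k}$
by scalars \cite{rr}. Their degrees are positive, because $\det\g_{-k}$ is a
negative multiple of $\varpi$. Hence $H^1(N_\phi)=0$, so $R$ is smooth with
tangent space $H^0(N_\phi)$. Also, $\LL(\g_{-1})$ has a non-zero section.

A toral bundle has a flat connection, so the flow of translations of $E$
lifts to $\F$ and acts on $R$. It moves $\ell(\phi)$ with non-zero speed.
Thus $\ell$ is a submersion whose fibers are orbits, and (\ref{ex}) follows.

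Finally, suppose that $t\in A$ fixes $\phi$. It acts trivially on the outer
terms of (\ref{ex}) and is semisimple, so it acts trivially on
$H^0(N_\phi)$. On $\LL$ it acts by an element $\zeta$ of the center of $L$,
and so on $\LL(\g_{-1})$ it acts by $\alpha(\zeta)^{-1}$. Therefore
$\alpha(\zeta)=1$, that is $\zeta\in Z$. Now $t\zeta^{-1}$ acts trivially
on $\PP/U$, so it is unipotent. It lies in a torus, so $t=\zeta$.
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Lemma 3} {\em For generic $g$ the bundle $\F_g$ is toral, and
$H^0(\ad\F_g)^\sigma=0$.}
\vspace{.1in}

{\em Proof.} The set of $g$ with these properties is constructible, and it
is open in the classical topology by (ii) and semicontinuity. So it is
Zariski open, and we have to show that it is not empty. We first construct
an equivariant bundle with these properties (Part A), and then deform it to
a bundle $\F_g$ (Part B).
\vspace{.1in}

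\noindent
{\em Part A.} The group $G$ contains $r/2$ commuting subgroups of type
$A_2$ normalized by $T$. For $F_4$ and $E_6$ these are the factors of $H$;
for $E_8$ use the subsystem $A_2\times E_6$. Let $\dot w$ be the product of
cyclic permutation matrices in these subgroups, and let $w$ be its image in
$W$. Then $\dot w^3=1$, and $w$ has no non-zero fixed vector in $\lt$. The
map $t\mapsto t\,w(t)^{-1}$ is surjective on $T$, so all elements of
$T\dot w$ are conjugate.

They are conjugate to $s$. Indeed, $w$ permutes the roots freely, so the
centralizer of $\dot w$ has dimension equal to one third of the number of
roots: $16$, $24$ or $80$. By \cite[Theorem 8.6]{kac}, an element of order
$3$ in $G/Z$ either is conjugate to $s$ or has a centralizer of dimension
at least $22$, $28$ or $86$, respectively. So some element of
$Z\dot w\subset T\dot w$ is conjugate to $s$.

For a $T$-bundle $\xi$ of degree zero, consider the $T$-bundle
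$\xi\dot w\subset\xi\times_TG$. The maps $\xi\mapsto\sigma_*\xi$ and
$\xi\mapsto\xi\dot w$ are automorphisms of the abelian variety of such
bundles. Their differentials are a primitive cube root of unity and
$w^{-1}$. So they coincide on an abelian subvariety whose tangent space
corresponds to an eigenspace $\lt'$ of $w$. Since
$\lt=\lt'\oplus\overline{\lt'}$, no root vanishes on $\lt'$, and no
non-trivial element of $W$ fixes $\lt'$ pointwise. Hence there is a general
$\xi$ with $\sigma_*\xi\cong\xi\dot w$.

A bundle map $\xi\to\xi\dot w$ covering $\sigma$ extends to a lift of
$\sigma$ to $\F=\xi\times_TG$. On the fibers over the $p_j$ this lift acts
by elements of $T\dot w$. Its cube is an element of $\Aut\F=T$ which is
trivial on one fiber, so the lift has order $3$. It acts on
$H^0(\ad\F)=\lt$ by $w$, so there are no invariants.
\vspace{.1in}

\noindent
{\em Part B.} The map $e\mapsto\sigma(e)s^{-1}$ of the total space of $\F$
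has order $3$ and has a fixed point over $p_j$. Linearizing it at this
point, we get an invariant local section, that is a trivialization in which
$\sigma$ has the form (\ref{lin}). Reglue $\F$ at each $p_j$ by
$\eta(y)^{-1}$. The result is the pullback of a $G$-bundle on $\CP^1$,
trivialized near the $z_j$.

As $G$ is simply connected, this bundle on $\CP^1$ has arbitrarily small
deformations which are trivial \cite{ra}. Extend the local trivializations
to the deformation, pull back, and reglue by $\eta(y)$. We obtain a small
equivariant deformation of $\F$, which still has both required properties.
It is defined like $\F_g$, but with gluing maps $\eta(y)k_j(z)$, where
$k_j$ is holomorphic near $z_j$. Apply (\ref{conj}) to
$b=k_j(z)k_j(z_j)^{-1}$. It shows that this equivariant bundle is $\F_g$
with $g_j=k_j(z_j)^{-1}$.\hfill$\Box$
\vspace{.1in}

From now on $g$ is as in Lemma 3, $A=\Aut\F_g$, and $R$ refers to $\F_g$.
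Conjugation by $\sigma$ is an automorphism of the torus $A$, which we again
denote by $w$. It has order $3$ and no non-zero fixed vector, so
$1+w+w^2=0$. Its fixed subgroup is $\Gamma$. Thus $\Gamma$ has exponent $3$
and order $\det(1-w)=3^{r/2}$, and $\Gamma/Z$ has order $n^2$.
\vspace{.1in}

\noindent
{\bf Lemma 4} {\em The projective representation $\rho$ is faithful and
irreducible.}
\vspace{.1in}

{\em Proof.} Evaluation at $p_1$ identifies $A$ with a maximal torus of
$G$, and $w$ with conjugation by $s$. The Lie algebra of $H$ is spanned by
the vectors $v+sv+s^2v$, where $v$ is a root vector for $A$. On such a
vector $\Gamma$ acts by the corresponding root $\alpha$. If $\alpha$ were
trivial on $\Gamma=\ker(1-w)$, we would have $\alpha=(1-w)\mu$ for some
weight $\mu$, and $(\alpha,\alpha)=3(\mu,\mu)$. This is impossible, because
non-zero weights of our three groups have square length at least $1$.

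So $\Gamma$ fixes no non-zero vector in the Lie algebra of $H$. Hence only
scalars commute with the lifts of $\rho(\Gamma/Z)$ to $GL_n$, and $\rho$ is
irreducible. By Burnside's theorem these lifts span all $n\times n$
matrices. So the image of $\rho$ has at least $n^2$ elements, and $\rho$ is
faithful.\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Lemma 5} {\em Let $\phi=f\circ\pi\in R$ and
$f(z_j)\in g_jC_{\lambda_j}$. Let $m_j$ be the number of positive roots of
$H$ orthogonal to $\lambda_j$. For $F_4$ we have $m_1+m_2+m_3=1$, and the
root in question is short. For $E_6$ we have $m_1+m_2+m_3=2$.}
\vspace{.1in}

{\em Proof.} Each simple factor $\mathfrak{sl}_k$ of the Lie algebra of $L$
gives an equivariant vector bundle $\LL(\mathfrak{sl}_k)$. This is the
bundle of traceless endomorphisms of a stable bundle, so it has no
cohomology. The derivative of $\sigma$ is the same at all three fixed
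points. By the holomorphic Lefschetz formula \cite{ab}, the traces of
$\sigma$ on the three fibers over the $p_j$ therefore sum to zero.

By Lemma 1, the action at $p_j$ is conjugate to the action of $s$ on the
corresponding factor of the Levi algebra with roots $\lambda_j^\perp$.
Suppose that $a_j$ pairs of opposite roots of this factor are roots of $H$.
Each such pair contributes $2$ to the trace, and each other pair
contributes $-1$. So the trace is $3a_j$ for $k=2$, and $3a_j-1$ for $k=3$.
Thus $a_1+a_2+a_3$ is $0$ for $\mathfrak{sl}_2$ and $1$ for
$\mathfrak{sl}_3$. For $F_4$ there is one factor $\mathfrak{sl}_3$, with
short roots. For $E_6$ there are two.\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 3.} The automorphism $\sigma$ acts on $R$, and
$\sigma(t\phi)=w(t)\sigma(\phi)$ for $t\in A$. It preserves the fiber of
$\ell$ over $\OO(-p_1)$. This fiber is an orbit of $A$, and $1-w$ is
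surjective on $A$, so the fiber contains an invariant section.

Let $\phi=f\circ\pi$ be any invariant element of $R$, and define $d$ and
$\lambda_j$ as in Lemma 1. By (\ref{ell}),
\begin{equation}
\label{deg}
3d=1+(\lambda_1+\lambda_2+\lambda_3,\eta).
\end{equation}
So only finitely many $(d,\lambda_1,\lambda_2,\lambda_3)$ can occur, and we
assume that $g$ is generic for all of them. The space of maps $\CP^1\to X$
of degree $d$ is smooth and irreducible, of dimension $\dim X+\iota d$
\cite{kim}. By Kleiman's theorem \cite{kl}, the first term on the right of
(\ref{rr}) is non-negative. On the other hand, $\sigma$ has no invariants in
the outer terms of (\ref{ex}), so the left side of (\ref{rr}) is zero. We
conclude:
\begin{equation}
\label{anti}
\mbox{\it for invariant $\phi\in R$, all $\lambda_j$ are antidominant and
$(\ref{dim})$ holds.}
\end{equation}

Fix the degree and the weights obtained from one such pair $(f,g)$, and
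consider Problem 1 with this degree and these weights. Let $I$ be the
variety of all pairs $(f,g)$ with $\deg f=d$ and
$f(z_j)\in g_jC_{\lambda_j}$. It fibers over the space of maps with
irreducible fibers, so it is irreducible. By (\ref{dim}) it has the same
dimension as $G^3$. It dominates $G^3$, because the chosen solution is
isolated. By the proof of Lemma 1, the sections $f\circ\pi$ form a family
over $I$. Semistability is an open condition, so $f\circ\pi\in R$ outside a
proper closed subset of $I$. This subset does not dominate $G^3$.

Thus for generic $g$ the set of solutions is non-empty and lies in $R$. Here
we also use that, by Kleiman's theorem, all solutions meet the open cells.
By (\ref{ell}) the solutions lie in one fiber of $\ell$. An element of
$\Gamma$ acts on the fiber over $p_j$ by an element of $H$, so it preserves
the orbit $Hx_{\lambda_j}$. By (\ref{anti}) it preserves $\lambda_j$, and by
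(\ref{deg}) it preserves $d$. So $\Gamma/Z$ acts on the solutions, and the
action is free by Lemma 2.

Let $\phi$ and $t\phi$, $t\in A$, be two solutions. Both are invariant, so
$w(t)=\zeta t$ with $\zeta\in Z$ by Lemma 2. For transitivity we need
$\zeta=1$, which requires proof only for $E_6$. Suppose that $\zeta\neq1$.
The value $t_j$ of $t$ at $p_j$ then commutes with $s$ modulo $Z$ but does
not lie in $H$. The component group of the centralizer of $s$ in $G/Z$ is
the group of rotations of the extended Dynkin diagram. So $t_j$ permutes
the three factors of $H$ cyclically. It also preserves $Hx_{\lambda_j}$,
which is a product of flag manifolds of these factors. These three flag
manifolds must have equal dimensions, so every $m_j$ is divisible by $3$.
This contradicts Lemma 5.

Together with Lemma 4, this proves the theorem.\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 1.} By the Corollary, it is enough to identify the
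degree and the weights in Theorem 3 for $F_4$, up to order. The simple roots
of $H$ are
$$\alpha_0=-e_1-e_2,\quad\alpha_1=e_2-e_3,\quad\alpha_3=e_4,\quad
\alpha_4=(e_1-e_2-e_3-e_4)/2.$$
For an antidominant $\lambda\in W\varpi$, the numbers
$k_i=-(\lambda,\alpha_i)$, $i=0,1,3,4$, are non-negative integers. The
equality $(\lambda,\lambda)=6$ reads
$$(k_0^2+k_0k_1+k_1^2)+2(k_3^2+k_3k_4+k_4^2)=9.$$
Since $\eta=-2\alpha_0-\alpha_1$, we have $(\lambda,\eta)=2k_0+k_1$.

By Lemma 5, two of the three weights have all $k_i$ positive. This forces
all $k_i=1$, so these weights are $(0,1,2,-1)$ and have
$(\lambda,\eta)=3$. For the remaining weight, $k_0$ and $k_1$ are positive,
and exactly one of $k_3,k_4$ is zero. Hence $\{k_0,k_1\}=\{1,2\}$ and
$\{k_3,k_4\}=\{0,1\}$. Now (\ref{deg}) gives $3d=7+2k_0+k_1$, so $k_0=2$,
$k_1=1$ and $d=4$. Finally,
$$(\lambda,\alpha_2)=(k_0+2k_1+4k_3+2k_4)/3$$
is an integer, so $k_3=0$ and $k_4=1$. The remaining weight is $(1,1,2,0)$.

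The order of the weights does not matter, because every permutation of the
$z_j$ is induced by a real automorphism of $\CP^1$.\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 2.} For $E_6$ and $E_8$ this is Theorem 3 with its
Corollary. Let $X=E_7/P_{4,7}$. The fiber of the projection $X\to E_7/P_7$
over the base point is $X'=E_6/P_4$. Let $\Omega'_j\subset X'$ and $d$ be
given by Theorem 3, and regard $d$ as a class in $X$. Let $U^-$ be the
unipotent radical of the parabolic subgroup opposite to $P_7$, and let
$w_0$ be a real representative of the longest element of the Weyl group of
$E_6$. Put $\Omega_1=\Omega'_1$, and for $j=2,3$ let $\Omega_j$ be the
closure of $U^-w_0\Omega'_j$. The last two are Schubert varieties for the
opposite Borel subgroup, so they are real translates of Schubert varieties.
Condition (\ref{dim}) holds.

We may assume that $g_1=1$. A curve of class $d$ is contracted by the
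projection, so every solution lies in $X'$. For $j=2,3$, a generic $g_j$
factors uniquely as $q_ju_j$ with $q_j\in P_7$ and $u_j\in U^-$, and then
$$g_j\Omega_j\cap X'=q_jw_0\Omega'_j.$$
The element $q_j$ acts on $X'$ through the adjoint group of type $E_6$. If
$g_j$ is real, so is $q_j$, and its image has a real lift to the simply
connected group because the center has odd order. So the solutions are those
of the problem on $X'$ with generic real data. There are $9$ of them, and
exactly $3$ are real.\hfill$\Box$
\vspace{.2in}

\end{document}
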